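\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\DD}{{\mathscr D}}
\newcommand{\tD}{{\widetilde D}}
\newcommand{\td}{{\tilde d}}
\newcommand{\hL}{{\widehat L}}
\newcommand{\eps}{\epsilon}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{Necessary and sufficient conditions for convergence to decorated L\'evy processes in dynamical systems}
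\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the Birkhoff sums of a system modelled by a Young tower converge weakly as decorated c\`adl\`ag paths. The criterion involves only the distribution of a single excursion, and the return time is merely assumed integrable. The limits are stable processes decorated by independent random profiles, and Brownian motions, possibly decorated by a Poisson process of loops. Decorated Brownian motion occurs for dispersing billiards with an ordinary cusp. For arbitrary ergodic systems, we extend the inducing theorem of Freitas, Freitas, Melbourne and Todd to all L\'evy limits and all measurable assignments of profiles to jumps, and we show that it does not extend to random profiles.
\end{abstract}

\section{Introduction}

For sums of i.i.d.\ random variables, the limit laws are Gaussian or stable, the distribution of one summand decides which occurs, and the associated processes converge in the Skorohod $\cJ_1$ topology. Parts of this picture persist for uniformly expanding dynamical systems. Building on Aaronson \& Denker~\cite{AD}, Gou\"ezel~\cite{G} characterised distributional convergence of Birkhoff sums for Gibbs--Markov maps, and Tyran-Kami\'nska~\cite{T} gave conditions for $\cJ_1$ convergence.

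In many other systems, a jump of the limit is assembled from a large number of increments. Convergence may then hold only in the $\cM_1$ topology~\cite{MZ}, only in $\cM_2$~\cite{MV}, or in none of the Skorohod topologies~\cite{JMP}. Following Whitt~\cite{W}, one enlarges the path space so that a jump carries a record of how it was made. Limit theorems of this kind for heavy-tailed observables, under mixing and clustering hypotheses, are due to Basrak, Planini\'c \& Soulier~\cite{BPS} and to Freitas, Freitas \& Todd~\cite{FFT}, who introduced the decorated space $F'$.

Freitas, Freitas, Melbourne \& Todd~\cite[Theorem~5.1]{FFMT} obtained convergence in $F'$ by inducing. They assume that the induced process converges in $\cJ_1$ to a stable process with finitely many jump directions, and that in each direction large excursions are close to multiples of one fixed profile. For a class of nonuniformly hyperbolic systems with $\alpha\in(1,2)$, Chevyrev, Korepanov \& Melbourne~\cite{CKM} removed the requirement that the endpoints of the profiles be nonzero and point in distinct directions. They also replaced $F'$ by a finer Polish space $\DD$ and controlled the $p$-variation. Both results give sufficient conditions, starting from a prescribed list of profiles.

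Here we find conditions that are necessary as well as sufficient. Let $T$ be modelled by a Young tower with base $(Y,\mu_Y)$ and integrable return time, and let $v$ be an $\R^d$-valued H\"older observable. Let $\xi$ be the path traced by the Birkhoff sums of $v$ during one excursion from $Y$, taken up to reparametrisation. Suppose that its endpoint $V$ is not a coboundary. We show, for \emph{any} sequence $b_n>0$, that $W_n(t)=b_n^{-1}\sum_{j<[nt]}v\circ T^j$ converges in $F'$ if and only if it converges in $\DD$, and that this happens if and only if
\begin{quote}
the measures $n\,\mu_Y(\xi/b_n\in\cdot)$ converge away from the zero path, and the sum of $n$ independent copies of $V/b_n$ converges in distribution.
\end{quote}
No induced limit theorem is assumed, and nothing is assumed about the shape of excursions. The main features of our results are as follows.
\begin{itemize}
\item[(i)] All limits are identified (Theorems~\ref{thm:main} and~\ref{thm:class}). Profiles may be random, may form an infinite-dimensional family, and may be loops. Unbounded observables and every $\alpha\in(0,2)$ are covered, under a regularity condition whose exponent is sharp.
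\item[(ii)] At $\alpha=2$ there is a further limit, namely Brownian motion decorated by an independent Poisson process of loops. We show that it arises for dispersing billiards with a cusp, in the degenerate case where~\cite{BCD,LMM} give a standard central limit theorem.
\item[(iii)] In the setting of~\cite{FFMT}, where only ergodicity is assumed, we obtain convergence in $\DD$ for any limiting L\'evy process and any Borel assignment of profiles to jumps (Theorem~\ref{thm:erg}). This contains~\cite[Theorem~5.1]{FFMT}. The corresponding statement for random profiles is false for ergodic systems, but true for any inducing set in a system modelled by a Young tower.
\end{itemize}

\begin{rmk}
We do not treat the $p$-variation topologies of~\cite{CKM}, nor coboundaries at scales smaller than $n^{1/2}$. The criterion above fails in the latter case; see Example~\ref{ex:sharp}.
\end{rmk}

Section~\ref{sec:informal} describes three examples informally. Sections~\ref{sec:rv} and~\ref{sec:DD} treat profiles and decorated paths. The main theorems are stated and proved in Section~\ref{sec:main}, and the details of the examples are in Section~\ref{sec:ex}.

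\paragraph{Notation}
Both $a_n\ll b_n$ and $a_n=O(b_n)$ mean that $a_n/b_n$ is bounded. We write $\to_\mu$ for weak convergence under $\mu$, and $D=D([0,1],\R^d)$ for the c\`adl\`ag functions with the strong $\cJ_1$ topology. Set $\|u\|=\sup|u|$ and $\Delta u(t)=u(t)-u(t^-)$. For complex random variables, $\Cov(A,B)=\E AB-\E A\,\E B$.

\section{Informal description and examples}\label{sec:informal}

A decorated L\'evy process is built from a Poisson process of pairs $(t,P)$, where $P$ is a path starting at $0$. At time $t$ the process runs instantaneously along $P$, and so jumps by $P(1)$. There may also be a drift and a Brownian component. In~\cite{FFMT}, the intensity of the paths $P$ is carried by finitely many rays $\{rP_i:r>0\}$, and $P$ can be read off from $P(1)$.

\begin{example}[Curved flights]\label{ex:flights}
A particle with bounded speed makes flights of heavy-tailed duration. Each flight follows a dilated curve whose shape depends on the past and future of the orbit. There may be a continuum of shapes, all with the same endpoint. In the limit, the jumps receive independent random profiles.
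\end{example}

\begin{example}[Billiards with an ordinary cusp]\label{ex:cusp}
At a cusp with nonvanishing curvature, an excursion of more than $t$ collisions has probability of order $t^{-2}$. Suppose that the Birkhoff sum along a long excursion grows and then, to leading order, returns to its initial value. Such excursions do not disturb the central limit theorem. However, the longest ones before time $n$ have height of order $n^{1/2}$. They survive in the limit as loops attached to a Brownian path.
\end{example}

\begin{example}[Dependent profiles]\label{ex:dep}
Take a positive heavy-tailed random walk and split each step in two, in a proportion given by the ratio of that step to the next larger one. The induced process converges in $\cJ_1$, and the proportion is independent of the size of the step. Nevertheless each profile reveals a future jump, so no limit has independent increments.
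\end{example}

\section{Profiles and regular variation}\label{sec:rv}

For $P,Q\in D$, let $\td(P,Q)=\inf_\lambda\|P\circ\lambda-Q\|$, where $\lambda$ ranges over the increasing homeomorphisms of $[0,1]$. Let $\tD$ be the metric space obtained by identifying paths at distance zero, cf.~\cite{FFT}. A \emph{profile} is an element of the closed subset
\[
\cP=\{P\in\tD:P(0)=0,\ P(1^-)=P(1)\},
\]
and a \emph{loop} is a profile with $P(1)=0$. The maps $P\mapsto\|P\|$ and $P\mapsto P(1)$ are $1$-Lipschitz.

Let $O_\eps(P)<\infty$ be the largest number of nonoverlapping intervals $[s,t]$ with $|P(t)-P(s)|>\eps$. Then
\begin{equation}\label{eq:osc}
O_{\eps+2\eta}(Q)\le O_\eps(P)\quad\text{whenever }\td(P,Q)<\eta.
\end{equation}
The criterion in part~(c) below is the same as that for Jakubowski's $S$ topology~\cite{J}.

\begin{prop}\label{prop:tD}
(a) $\tD$ is complete and separable.

(b) If $P$ is continuous at $1$ and $\rho:[0,1]\to[0,1]$ is continuous, nondecreasing and onto, then $\td(P\circ\rho,P)=0$.

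(c) A subset of $\tD$ is relatively compact if and only if $\|\cdot\|$ and each $O_\eps$ are bounded on it.
\end{prop}

\begin{proof}
If $\td(P_n,P_{n+1})<2^{-n}$, we can reparametrise inductively so that $\|P_n-P_{n+1}\|<2^{-n}$. This gives completeness. Step functions with rational values represent a countable dense set of classes. Part~(b) is clear for step functions and follows in general by uniform approximation.

Necessity in~(c) follows from~\eqref{eq:osc}. Conversely, by stopping each time that $P$ has moved by more than $2\eps$, we approximate $P$ within $2\eps$ by a step function with at most $O_\eps(P)$ jumps. Step functions with boundedly many jumps and values in a given finite set form finitely many classes. Hence the set is totally bounded.
\end{proof}

All measures on $\cP\setminus\{0\}$, or on $[0,1]\times(\cP\setminus\{0\})$, are assumed finite on $\{\|P\|>\eps\}$ for every $\eps>0$. Mass at the zero profile is discarded. Convergence of such measures means convergence of the integrals of all bounded continuous functions that vanish when $\|P\|$ is small~\cite{HL,K2}. It is enough to consider functions that are also nonnegative and Lipschitz, which we call \emph{test functions}.

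\begin{defn}
A random profile $\xi$ is \emph{regularly varying} if $n\,\PP(\xi/b_n\in\cdot)\to\Lambda\neq0$ for some $b_n\to\infty$.
\end{defn}

In this case, the maximum of $n$ independent copies of $\|\xi\|/b_n$ has a nondegenerate limit. By classical extreme value theory, there is an $\alpha>0$, the \emph{order} of $\xi$, such that $\PP(\|\xi\|>t)$ and $b_n$ are regularly varying with indices $-\alpha$ and $1/\alpha$. Replacing $n$ by $[cn]$ shows that $\Lambda(rB)=r^{-\alpha}\Lambda(B)$ for $r>0$. Thus $\Lambda$ is described by a spectral measure on $\{\|P\|=1\}$.

\section{Decorated c\`adl\`ag paths}\label{sec:DD}

Let $\DD$ consist of the pairs $\hat u=(r,\tilde u)$, where $\tilde u\in D$ and the clock $r:[0,1]\to[0,1]$ is continuous, nondecreasing and onto. Set
\[
d_\DD(\hat u_1,\hat u_2)=\inf_\lambda\max\{\|r_1\circ\lambda-r_2\|,\ \|\tilde u_1\circ\lambda-\tilde u_2\|\}
\]
and identify pairs at distance zero. This is a closed subset of $\tD$ for paths in $\R\times\R^d$, so it is Polish. The map $u\mapsto(\mathrm{id},u)$ embeds $D$ isometrically for the standard $\cJ_1$ metric. Its image is dense, since $r$ can be approximated by homeomorphisms. Hence $\DD$ is the completion of $D$, which is the space introduced in~\cite{CKM}.

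The pseudometric of $F'$ is the sum of $\td(\tilde u_1,\tilde u_2)$ and the largest Hausdorff distance between corresponding coordinate graphs
\[
\{(r(s),x):s\in[0,1],\ x\text{ lies between }\tilde u^k(s^-)\text{ and }\tilde u^k(s)\},\qquad k=1,\dots,d.
\]
(Graphs are compared coordinatewise, as in~\cite{FFT} and in the proofs in~\cite{FFMT}.) Clearly $\td\le d_{F'}\le3d_\DD$. So weak convergence in $\DD$ implies weak convergence in $F'$, which implies weak convergence in $\tD$.

\paragraph{Attaching profiles.}
Let $u\in D$ and let $N=\sum_i\delta_{(t_i,P_i)}$ be a point measure on $[0,1]\times(\cP\setminus\{0\})$. We call $(u,N)$ \emph{admissible} if the $t_i$ are distinct points of $(0,1)$, $\Delta u(t_i)=P_i(1)$, and $u$ is continuous elsewhere.

Given such a pair, insert a closed interval $I_i$ of length $2^{-i}$ at each $t_i$ and rescale the result to $[0,1]$. Let $r$ collapse each $I_i$ back to $t_i$. Let $\tilde u$ run through $u(t_i^-)+P_i$ on $I_i$ and equal $u\circ r$ elsewhere. On $I_i$ we have $|\tilde u-u\circ r|\le2\|P_i\|$, which tends to zero, so $\tilde u$ is c\`adl\`ag. Define $\Phi(u,N)=(r,\tilde u)\in\DD$.

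\begin{lemma}\label{lem:Phi}
The map $\Phi$ is continuous on the set of admissible pairs.
\end{lemma}

\begin{proof}
Define $\Phi_\eps$ in the same way, using only the atoms with $\|P_i\|>\eps$. Replace $\tilde u$ by $u\circ r$ on the other inserted intervals and apply Proposition~\ref{prop:tD}(b). This gives $d_\DD(\Phi,\Phi_\eps)\le2\eps$. In particular, $\Phi$ does not depend on the enumeration of the atoms.

Let $(u_n,N_n)\to(u,N)$, and choose $\eps$ different from every $\|P_i\|$. For large $n$, the atoms of norm greater than $\eps$ can be matched so that $(t_i^n,P_i^n)\to(t_i,P_i)$. Choose $\lambda_n\to\mathrm{id}$ with $u_n\circ\lambda_n\to u$ uniformly. If $P_i(1)\ne0$, then $\lambda_n^{-1}t_i^n\to t_i$ and $\Delta u(\lambda_n^{-1}t_i^n)\to P_i(1)$, which forces $\lambda_nt_i=t_i^n$ for large $n$. If $P_i(1)=0$, then $u$ is continuous at $t_i$, and we arrange that $\lambda_nt_i=t_i^n$ by modifying $\lambda_n$ on a shrinking neighbourhood of $t_i$.

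Now use $\lambda_n$ off the inserted intervals, and nearly optimal reparametrisations of $P_i^n$ on them. This shows that $\Phi_\eps(u_n,N_n)\to\Phi_\eps(u,N)$, and $\eps$ can be taken arbitrarily small.
\end{proof}

Suppose that $s<t$, $r^{-1}(s)=\{a\}$ and $r^{-1}(t)=\{b\}$. The \emph{piece} $\hat u[s,t]\in\tD$ is the restriction of $\tilde u-\tilde u(a)$ to $[a,b]$, rescaled to $[0,1]$.

\begin{lemma}\label{lem:piece}
Let $\hat u=\Phi(u,N)$, where no $t_i$ is rational.

(a) Let $s<t$ be rational. If $\hat u_n\to\hat u$, then $\hat u_n[s,t]\to\hat u[s,t]$ for any representatives whose pieces are defined.

(b) We have $u(t)-u(0)=\hat u[0,t](1)$ for rational $t>0$, and
\[
N=\lim_{k\to\infty}\sum_{j=1}^k\delta_{(j/k,\ \hat u[(j-1)/k,\,j/k])}.
\]
\end{lemma}

\begin{proof}
(a) Reparametrise so that $(r_n,\tilde u_n)\to(r,\tilde u)$ uniformly. The endpoints $a_n,b_n$ converge to $a,b$, and $\tilde u$ is continuous at $a$ and $b$. The assertion follows.

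(b) The first statement is clear. Consider rational intervals shrinking to a point $t$. If $t=t_i$ and $t$ belongs to these intervals, then the pieces converge to $P_i$. If $t$ is not one of the $t_i$, or lies outside the intervals, then they converge to $0$. Both facts follow from the existence of one-sided limits for $\tilde u$, together with Proposition~\ref{prop:tD}(b). By compactness of $[0,1]$, they imply the formula for $N$.
\end{proof}

Consequently, for a random admissible pair with $u(0)=0$ and almost surely no atom at any given time, the law of $\Phi(u,N)$ determines the law of $(u,N)$.

\paragraph{Decorated L\'evy processes.}
Let $e^{\psi}$ be an infinitely divisible characteristic function on $\R^d$, with L\'evy measure $\Pi$. A measure $\Lambda$ on $\cP\setminus\{0\}$ is \emph{compatible} with $\psi$ if its image under $P\mapsto P(1)$ agrees with $\Pi$ on $\R^d\setminus\{0\}$.

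In this case, let $N$ be a Poisson process with intensity $\Leb\times\Lambda$. The L\'evy--It\^o construction, applied to the points $(t_i,P_i(1))$ and an independent Brownian motion, gives a L\'evy process $L$ with exponent $\psi$. The pair $(L,N)$ is almost surely admissible, and we define
\[
\hL(\psi,\Lambda)=\Phi(L,N).
\]
The law of $(L,N)$ is characterised by independence over disjoint time intervals and the formula
\begin{equation}\label{eq:LK}
\begin{gathered}
\E\exp\Big\{is\cdot(L(t')-L(t))-\sum_{t<t_i\le t'}\phi(P_i)\Big\}=e^{(t'-t)\Psi(s,\phi)},\\
\Psi(s,\phi)=\psi(s)+\int e^{is\cdot P(1)}(e^{-\phi(P)}-1)\,d\Lambda(P),
\end{gathered}
\end{equation}
for $s\in\R^d$ and test functions $\phi$. By Lemma~\ref{lem:piece}, the law of $\hL(\psi,\Lambda)$ determines $\psi$ and $\Lambda$.

\section{Main theorems}\label{sec:main}

Let $T$ be an ergodic measure-preserving map of a probability space $(M,\mu)$. Given $X\subset M$ with $\kappa=\mu(X)>0$, let $R$ be the first return time, $f=T^R$ the first return map and $\mu_X=\kappa^{-1}\mu|_X$. Recall that $\int R\,d\mu_X=1/\kappa$.

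To allow for centring, we consider a sequence of observables $v^{(n)}:M\to\R^d$ tending to zero in measure. The basic case is $v^{(n)}=v/b_n$. Write $v^{(n)}_k=\sum_{j<k}v^{(n)}\circ T^j$ and
\[
W_n(t)=v^{(n)}_{[nt]},\qquad V_n=v^{(n)}_R,\qquad W_n^V(t)=\sum_{j<[nt]}V_n\circ f^j.
\]
The \emph{excursion} $\xi_n:X\to\cP$ is the step function taking the values $0,v^{(n)}_1,\dots,v^{(n)}_R$ in that order, each on a nondegenerate interval. For a single observable $v$, we define $V$ and $\xi$ likewise. Our two conditions are
\begin{align}
&n\,\mu_X(\xi_n\in\cdot)\to\Lambda\quad\text{for some measure $\Lambda$ on $\cP\setminus\{0\}$, possibly zero;}\tag{E}\\
&n\int_X(e^{is\cdot V_n}-1)\,d\mu_X\to\psi(s)\quad\text{for all $s\in\R^d$, with $\psi$ continuous.}\tag{S}
\end{align}
Condition (S) says precisely that the sum of $n$ independent copies of $V_n$ converges in distribution. It implies that $n\,\mu_X(V_n\in\cdot)$ converges to the L\'evy measure of $\psi$, and that
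\begin{equation}\label{eq:trunc}
n\int(|V_n|^2\wedge1)\,d\mu_X\ll1,\qquad n\Big|\int_{\{|V_n|\le1\}}V_n\,d\mu_X\Big|\ll1;
\end{equation}
see~\cite[Chapter~15]{K1}. In particular, $\Lambda$ and $\psi$ are compatible when both conditions hold.

\paragraph{Young towers.}
Let $\sigma$ be the shift on $Y=\mathcal A^\Z$, where $\mathcal A$ is at most countable. Let $\mu_Y$ be an invariant probability measure giving positive mass to each symbol, with expectation $\E$. We assume that there is a $\theta\in(0,1)$ such that
\begin{equation}\label{eq:mix}
|\Cov(A,B)|\ll\theta^k\,\E|A|\,\E|B|
\end{equation}
uniformly in $k\ge1$ and in integrable functions $A$ of $(y_i)_{i\le0}$ and $B$ of $(y_i)_{i\ge k}$. In particular, $\E|AB|\ll\E|A|\,\E|B|$ for such functions. Let $\tau:Y\to\Z^+$ be an integrable function of $y_0$. We say that $T$ is \emph{modelled by a Young tower} if it is a measure-preserving factor of the tower map on $\{(y,\ell):0\le\ell<\tau(y)\}$ over $\sigma$.

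The systems of~\cite{Y1,Y2} have this property: one takes the natural extension of the full-branch Gibbs--Markov quotient, for which~\eqref{eq:mix} is the standard continued fraction mixing~\cite{AD}. Lifting observables to the tower does not change the law of $W_n$. By ``inducing on $Y$'' we mean that we work on the tower with $(X,f,R)=(Y,\sigma,\tau)$ and $\kappa=1/\E\tau$.

\paragraph{Hypotheses.}
Write $y\sim_ky'$ if $y_i=y_i'$ for $|i|\le k$. An observable $v$ is \emph{$p$-regular}, $p\in(0,1]$, if there is a function $G\in L^p$ of $y_0$ such that, after increasing $\theta<1$ if necessary,
\[
\max_{\ell\le\tau(y)}|v_\ell(y)-v_\ell(y')|\le\theta^kG(y)\quad\text{whenever $k\ge0$ and $y\sim_ky'$.}
\]
In Young's setting, the orbits of such points remain exponentially close in $k$ throughout the excursion. So H\"older observables are $1$-regular with $G\ll\tau$. Contraction is needed only at returns to $Y$, which matters for billiards with cusps.

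For sequences of observables we use the following hypotheses.
\begin{itemize}
\item[(Y1)] $n^{1/2}v^{(n)}$ converges in measure to some observable $w$.
\item[(Y2)] There are functions $G_n$ of $y_0$, with $n^{1/2}G_n$ uniformly integrable, such that $1\wedge\max_{\ell\le\tau(y)}|v^{(n)}_\ell(y)-v^{(n)}_\ell(y')|\le\theta^kG_n(y)$ whenever $y\sim_ky'$.
\end{itemize}
In superdiffusive situations, $w=0$.

\begin{thm}\label{thm:main}
Let $T$ be modelled by a Young tower, assume {\rm(Y1)} and {\rm(Y2)}, and induce on $Y$. Then $W_n$ converges weakly in $\DD$ if and only if {\rm(E)} and {\rm(S)} hold. In that case,
\[
W_n\to_\mu\hL\big(\kappa(\psi-\Gamma),\kappa\Lambda\big),\qquad
\Gamma(s)=\sum_{m\ge1}\Cov(s\cdot w_\tau,\ s\cdot w_\tau\circ\sigma^m).
\]
\end{thm}

For a single observable, we obtain the following classification.

\begin{thm}\label{thm:class}
Let $T$ be modelled by a Young tower and induce on $Y$. Let $v$ be $p$-regular and $v^{(n)}=v/b_n$, where $b_n>0$. Suppose that either
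\begin{itemize}
\item[\rm(A)] $p=1$ and $V$ is not a coboundary for $\sigma$; or
\item[\rm(B)] $n^{1/2}\ll b_n^p$ and $n^{1/2}/b_n$ converges.
\end{itemize}
Then the following are equivalent: {\rm(a)} $W_n$ converges weakly in $\DD$; {\rm(b)} $W_n$ converges weakly in $F'$; {\rm(c)} $W_n$ converges weakly in $\tD$; {\rm(d)} conditions {\rm(E)} and {\rm(S)} hold.

The limit $\Phi(L,N)$ is a decorated L\'evy process of one of three types, where $L$ may be degenerate or have a drift:
\begin{itemize}
\item[\rm(I)] $\Lambda\ne0$, $\xi$ is regularly varying of order $\alpha\in(0,2)$, and $L$ is $\alpha$-stable;
\item[\rm(II)] $\Lambda\ne0$, $\xi$ is regularly varying of order $2$, and $L$ is a Brownian motion independent of $N$, which consists of loops;
\item[\rm(III)] $\Lambda=0$ and $L$ is an undecorated Brownian motion.
\end{itemize}
Finally, suppose that {\rm(E)} holds with $\Lambda\neq0$ of order $\alpha<2$. Then {\rm(S)} is automatic for $\alpha<1$, is equivalent to $\E V=0$ for $\alpha>1$, and is equivalent to convergence of $nb_n^{-1}\E(V1_{\{\|\xi\|\le b_n\}})$ for $\alpha=1$.
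\end{thm}

The base of a tower is not always explicit. The next result applies to any inducing set, and parts~(a) and~(b) need only ergodicity.

\begin{thm}\label{thm:erg}
Let $T$ be ergodic and $\mu(X)>0$. Suppose that $W_n^V$ converges weakly in $\cJ_1$ under $\mu_X$ to a L\'evy process with exponent $\psi$ and L\'evy measure $\Pi$. Let $\Lambda$ be compatible with $\psi$. Then $W_n\to_\mu\hL(\kappa\psi,\kappa\Lambda)$ in $\DD$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] $\Lambda$ is the image of $\Pi$ under a Borel map $x\mapsto P_x$ with $P_x(1)=x$, and {\rm(E)} holds.
\item[\rm(b)] $\Lambda$ is such an image, $P_0=0$, the map $x\mapsto P_x$ is continuous at $0$ and $\Pi$-almost everywhere, and $\max_{j<n}\td(\xi_n,P_{V_n})\circ f^j\to_{\mu_X}0$.
\item[\rm(c)] $T$ is modelled by some Young tower on which {\rm(Y1)} and {\rm(Y2)} hold, {\rm(E)} holds on $X$, and either $\Lambda$ gives no mass to loops or, for all $\eps>0$,
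\begin{equation}\label{eq:AC}
\lim_{\beta\to0}\limsup_{n\to\infty}\ n\sum_{1\le j\le\beta n}\mu_X(\|\xi_n\|>\eps,\ \|\xi_n\|\circ f^j>\eps)=0.
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}
To recover~\cite[Theorem~5.1]{FFMT}, let $Q_x$ be the profile in their finite list whose endpoint is nearest to $x/|x|$, with $Q_x=0$ if $x=0$ or there is a tie. Apply~(b) with
\[
P_x(t)=|x|Q_x(t)+t\{x-|x|Q_x(1)\},
\]
extended by a final constant segment. Such an extension does not increase $\td$ and does not change the decorated path. Condition~\eqref{eq:AC} is Leadbetter's condition $D'$ from extreme value theory.
\end{rmk}

\begin{rmk}
For $\alpha=1$, centring removes the extra condition. Suppose that (B) and (E) hold with $\alpha=1$, and that $\tau\in L^q$ for some $q>1$. Put $a_n=\kappa\E(V1_{\{\|\xi\|\le b_n\}})$, so that $|a_n|/b_n\ll n^{\eps-1}$ for every $\eps>0$. Replacing $v$ by $v-a_n$ moves the rescaled excursion by at most $|a_n|\tau/b_n$, which preserves (E). The sum of $n$ independent copies of $a_n(\tau-\E\tau)/b_n$ tends to zero in probability. Hence (S) follows from~\eqref{eq:karamata} below, and Theorem~\ref{thm:main} applies to $v^{(n)}=(v-a_n)/b_n$.
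\end{rmk}

\subsection{Reduction to a point process of excursions}

Here $T$ is ergodic and $X$ is arbitrary. We combine the inducing scheme of~\cite{MZ,FFMT} with point processes of clusters as in~\cite{BPS,FFT}. On $(X,\mu_X)$, let
\[
N_n=\sum_{j=1}^n\delta_{(j/n,\ \xi_n\circ f^{j-1})}.
\]
Under (E), the intensities of $N_n$ converge to $\Leb\times\Lambda$. Hence $N_n$ is tight~\cite[Chapter~4]{K2}, and by Fatou's lemma every limit point $N$ satisfies
\begin{equation}\label{eq:fatou}
\E N\le\Leb\times\Lambda.
\end{equation}
Given $(L,N)$, write $L^\kappa(t)=L(\kappa t)$ and $N^\kappa=\sum_{t_i<\kappa}\delta_{(t_i/\kappa,P_i)}$. For a decorated L\'evy process, this multiplies $\psi$ and $\Lambda$ by $\kappa$.

\begin{lemma}\label{lem:induce}
Suppose that $(W_n^V,N_n)\to_{\mu_X}(L,N)$, where $(L,N)$ is admissible and almost surely has no atom at time $\kappa$. Then $W_n\to_\mu\Phi(L^\kappa,N^\kappa)$ in $\DD$.
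\end{lemma}

\begin{proof}
Let $s_j=n^{-1}(\frac12+\sum_{i<j}R\circ f^i)$, and let $k\le n-1$ satisfy $s_k<1<s_{k+1}$. Let $\rho_n$ be piecewise linear with $\rho_n(0)=0$ and $\rho_n(s_j)=j/n$ for $j\ge1$. By the ergodic theorem, almost surely $\rho_n(t)\to\kappa t$ uniformly on $[0,1]$ and $\max_{j\le n}(s_{j+1}-s_j)\to0$. The pair
\[
u_n=W_n^V\circ\rho_n,\qquad N_n'=\sum_{j=1}^k\delta_{(s_j,\ \xi_n\circ f^{j-1})}
\]
is admissible. Since $N$ has no atom at time $\kappa$, the continuous mapping theorem gives $(u_n,N_n')\to_{\mu_X}(L^\kappa,N^\kappa)$ and $\|\xi_n\circ f^k\|\to_{\mu_X}0$.

For $1\le j\le k$, the path $W_n$ runs through $W_n(s_{j-1})+\xi_n\circ f^{j-1}$ on $[s_{j-1},s_j]$. The path $\Phi(u_n,N_n')$ waits until time $s_j$ and then does the same. On $[s_k,1]$ the latter path is constant, and $W_n$ stays within $\|\xi_n\circ f^k\|$ of it. Hence
\[
d_\DD(W_n,\Phi(u_n,N_n'))\le\max_{j\le n}(s_{j+1}-s_j)+\|\xi_n\circ f^k\|.
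\]
By Lemma~\ref{lem:Phi}, the required convergence holds under $\mu_X$.

A time change that shifts $[1/n,1-2/n]$ by $1/n$ shows that
\[
d_\DD(W_n\circ T,W_n)\le n^{-1}+|v^{(n)}|+|v^{(n)}|\circ T^{n-1}+|v^{(n)}|\circ T^n\to_\mu0.
\]
By~\cite[Theorem~1]{Z}, for ergodic $T$ this property transfers weak convergence from one absolutely continuous probability measure to every other.
\end{proof}

\paragraph{Plan of the remaining proofs.}
In Subsections~\ref{sec:dec}--\ref{sec:class} we induce on $Y$. We first compare products of functions of successive excursions with their independent counterparts. This one estimate yields both directions of Theorem~\ref{thm:main}. Lemma~\ref{lem:induce} and the proof of Theorem~\ref{thm:main} remain valid when $n$ runs through a subsequence, and we use this to deduce the other two theorems.

\subsection{A decoupling estimate}\label{sec:dec}

Let $H\ge0$ be a function of $y_0$. We say that $z:Y\to\mathbb C$ is \emph{controlled by $H$} if
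\[
|z|\le1,\qquad|z-1|\le H,\qquad|z(y)-z(y')|\le\theta^kH(y)\ \text{ whenever }y\sim_ky'.
\]
The next proof is a telescoping argument in the spirit of Tikhomirov~\cite{Ti}.

\begin{lemma}\label{lem:dec}
Let $z_0,\dots,z_{m-1}$ be controlled by $H$, and let $\delta=\E H$. Set $Z_j=z_j\circ\sigma^j$ for $j<m$ and $Z_j=1$ for $j\ge m$. There is a constant $C$, depending only on~\eqref{eq:mix}, such that
\begin{equation}\label{eq:dec1}
\Big|\E\prod_jZ_j-\prod_j\E Z_j\Big|\le Cm\delta^2.
\end{equation}
If $\delta\le1$, then $|\Cov(Z_j,Z_{j+l})|\le C\theta^{l/3}\delta^2$ for $l\ge1$, and
\begin{equation}\label{eq:dec2}
\Big|\E\prod_jZ_j-\prod_j\Big(\E Z_j+\sum_{l\ge1}\Cov(Z_j,Z_{j+l})\Big)\Big|\le Cm\delta^{5/2}e^{Cm\delta^2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $0<\delta\le1$. Write $U_i=Z_i-1$ and $H_i=H\circ\sigma^i$. By~\eqref{eq:mix}, a product of $a\le4$ of the $H_i$ with distinct indices has expectation $O(\delta^a)$.

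Let $p<q$ be integers and consider
\[
A=\prod_{i\in I}U_i,\qquad B=\prod_{i\in J}U_i\prod_{i\in J'}Z_i,
\]
where $I\subset[0,p]$ has one or two elements, $J,J'\subset[q,\infty)$ are finite and disjoint, and $|J|\le1$. We claim that
\begin{equation}\label{eq:claim}
|\Cov(A,B)|\ll\theta^{(q-p)/3}\delta^{|I|+|J|}.
\end{equation}
Let $k=[(q-p)/3]$. Define $A'$ from $A$ by replacing the coordinates beyond $p+k$ by a fixed symbol. Define $B'$ from $B$ by doing the same to the coordinates before $q-k$. Put
\[
\bar A=\prod_{i\in I}H_i,\qquad\bar B=\Big(1+\sum_{i\in J'}\theta^{i-q}H_i\Big)\prod_{i\in J}H_i.
\]
Then $|A|,|A'|\le\bar A$ and $|B|,|B'|\le\bar B$, while $|A-A'|\le2\theta^k\bar A$ and $|B-B'|\le\theta^k\bar B$. Also $\E\bar A\bar B\ll\E\bar A\,\E\bar B\ll\delta^{|I|+|J|}$. So replacing $(A,B)$ by $(A',B')$ changes the covariance by $O(\theta^k\delta^{|I|+|J|})$. Applying~\eqref{eq:mix} to $A'$ and $B'$, with gap $q-p-2k\ge(q-p)/3$, proves~\eqref{eq:claim}. The bound on $\Cov(Z_j,Z_{j+l})$ is a special case.

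Let $Z_{\ge j}=\prod_{i\ge j}Z_i$ and $e_j=\E Z_{\ge j}$. Since $Z_{\ge1}=1+\sum_{l\ge1}U_lZ_{\ge l+1}$,
\begin{equation}\label{eq:tele}
e_0-(\E Z_0)e_1=\sum_{l\ge1}\Cov(U_0,U_lZ_{\ge l+1}).
\end{equation}
This is $O(\delta^2)$ by~\eqref{eq:claim}. The same holds at each index $j$, and iteration gives~\eqref{eq:dec1}.

For~\eqref{eq:dec2}, let $K\ge1$ be least such that $\theta^{K/3}\le\delta$. The terms with $l>K$ in~\eqref{eq:tele} contribute $O(\delta^3)$, as do the corresponding terms $\Cov(U_0,U_l)$. Let $l\le K$. Replacing $Z_{\ge l+1}$ by $Z_{\ge2K}$ costs $O(K\delta^3)$, because the two differ by at most $\sum_{l<i<2K}H_i$. Next, \eqref{eq:claim} with $J=\emptyset$, and with $I=\{0,l\}$ or $I=\{l\}$, gives
\[
\Cov(U_0,U_lZ_{\ge2K})=\Cov(U_0,U_l)\,e_{2K}+O(\delta^3).
\]
Finally, $|e_{2K}-e_1|\le2K\delta$. Since $K^2\delta^3\ll\delta^{5/2}$, we obtain
\[
e_0=\Big(\E Z_0+\sum_{l\ge1}\Cov(Z_0,Z_l)\Big)e_1+O(\delta^{5/2}).
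\]
The factor in brackets has modulus at most $1+O(\delta^2)$, so iteration gives~\eqref{eq:dec2}.
\end{proof}

We apply this lemma to $z_n=h(\xi_n)$, where $h:\cP\to\mathbb C$ is Lipschitz, $|h|\le1$ and $h(0)=1$. By (Y2), $z_n$ is controlled by
\begin{equation}\label{eq:H}
H_n=\E\big(|z_n-1|\ \big|\ y_0\big)+(2+\Lip h)G_n.
\end{equation}
Put $x_n=|\E z_n-1|$. Since $|z_n|\le1$,
\begin{equation}\label{eq:L2}
\E|z_n-1|^2\le2\operatorname{Re}\E(1-z_n)\le2x_n.
\end{equation}
In particular, if $nx_n$ is bounded, then $n^{1/2}H_n$ is uniformly integrable. The main example is
\[
h_{s,\phi}(P)=e^{is\cdot P(1)-\phi(P)},
\]
where $s\in\R^d$ and $\phi$ is a test function.

\subsection{Sufficiency}\label{sec:suff}

Throughout this subsection, assume (Y1), (Y2), (E) and (S), and define $\Psi$ as in~\eqref{eq:LK}.

\begin{prop}\label{prop:fdd}
The terms of the series $\Gamma$ decay exponentially, and $\psi-\Gamma$ is a L\'evy exponent compatible with $\Lambda$. For $0=t_0<\dots<t_k=1$, vectors $s_a$ and test functions $\phi_a$,
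\[
\E\prod_{a=1}^k\ \prod_{[nt_{a-1}]\le j<[nt_a]}h_{s_a,\phi_a}(\xi_n\circ\sigma^j)\to
\exp\sum_{a=1}^k(t_a-t_{a-1})\{\Psi(s_a,\phi_a)-\Gamma(s_a)\}.
\]
\end{prop}

\begin{proof}
Let $z_n=h_{s,\phi}(\xi_n)$. Since
\[
z_n-1=(e^{is\cdot V_n}-1)+e^{is\cdot V_n}(e^{-\phi(\xi_n)}-1),
\]
conditions (E) and (S) give $n(\E z_n-1)\to\Psi(s,\phi)$. So $n^{1/2}H_n$ is uniformly integrable. By~\eqref{eq:mix}, so is $nH_n\cdot H_n\circ\sigma^l$ for each $l\ge1$. By (Y1), $n^{1/2}(z_n-1)\to is\cdot w_\tau$ in measure. Therefore
\[
n\Cov(z_n,z_n\circ\sigma^l)\to-\Cov(s\cdot w_\tau,\ s\cdot w_\tau\circ\sigma^l).
\]
The left side is $O(\theta^{l/3})$ uniformly in large $n$, by Lemma~\ref{lem:dec}.

All the factors in the product are controlled by the sum of $k$ functions of the form~\eqref{eq:H}. Hence~\eqref{eq:dec2} applies with $m=n$ and $\delta\ll n^{-1/2}$, and its error is $O(n^{-1/4})$. Each factor in the second product in~\eqref{eq:dec2} is $1+O(n^{-1})$. Taking logarithms and using dominated convergence in $l$ gives the stated limit.

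Taking $\phi=0$, we find that $\operatorname{Re}\psi-\Gamma\le0$. If $\Sigma$ is the Gaussian covariance matrix of $\psi$, then $\lambda^{-2}\operatorname{Re}\psi(\lambda s)\to-\frac12s\cdot\Sigma s$ as $\lambda\to\infty$. So the quadratic form $\frac12s\cdot\Sigma s+\Gamma(s)$ is nonnegative. Thus $\psi-\Gamma$ is a L\'evy exponent with the same L\'evy measure as $\psi$.
\end{proof}

\begin{prop}\label{prop:J1}
$W_n^V$ converges weakly in $\cJ_1$ to the L\'evy process with exponent $\psi-\Gamma$.
\end{prop}

\begin{proof}
Let $S_m=\sum_{0\le j<m}V_n\circ\sigma^j$ and $\omega(i,j,k)=|S_j-S_i|\wedge|S_k-S_j|$. The finite-dimensional distributions converge by Proposition~\ref{prop:fdd}. By~\cite[Theorem~13.3]{B}, it remains to show that
\begin{equation}\label{eq:mod}
\max\{\omega(i,j,k):0\le i\le j\le k\le n,\ k-i\le\beta n\}
\end{equation}
tends to zero in probability as $n\to\infty$ and then $\beta\to0$.

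\emph{One block.} For $h=h_{s,0}$, estimates~\eqref{eq:trunc} and~\eqref{eq:L2} give $x_n+(\E H_n)^2\ll(1+|s|^2)/n$, uniformly in $s$. By~\eqref{eq:dec1}, $|\E e^{is\cdot S_m}-1|\ll(1+|s|^2)m/n$. The truncation inequality for characteristic functions then gives
\[
\mu_Y(|S_m|>\lambda)\ll\lambda^{-2}m/n,\qquad0<\lambda<1.
\]

\emph{Two adjacent blocks.} Let $S^+=S_m$ and $S^-=S_m\circ\sigma^{-m}$. Define $\tilde S^+$ by replacing the negative coordinates by a fixed symbol, and $\tilde S^-$ by replacing the nonnegative ones. By (Y2), $1\wedge|S^\pm-\tilde S^\pm|\le E^\pm$, where
\[
E^+=\sum_{i\ge0}\theta^iG_n\circ\sigma^i,\qquad E^-=\sum_{i\ge0}\theta^iG_n\circ\sigma^{-1-i}.
\]
The events $A^\pm=\{|\tilde S^\pm|>\lambda/2\}\cup\{E^\pm>\lambda/2\}$ depend on complementary half-lines of coordinates, and
\[
\{|S^\pm|>\lambda\}\subset A^\pm\subset\{|S^\pm|>\lambda/4\}\cup\{E^\pm>\lambda/4\}.
\]
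Let $\eta_n(\lambda)=\max_\pm\mu_Y(E^\pm>\lambda/4)$. By~\eqref{eq:mix},
\begin{equation}\label{eq:two}
\mu_Y(|S^-|\wedge|S^+|>\lambda)\ll\lambda^{-4}(m/n)^2+\eta_n(\lambda)^2.
\end{equation}
The functions $n^{1/2}E^\pm$ are uniformly integrable. Hence $n\eta_n(\lambda)^2\ll\lambda^{-2}$, and $n\eta_n(\lambda)^2\to0$ for each fixed $\lambda$.

\emph{Chaining.} We use the dyadic argument of~\cite[Section~10]{B}. Let $\beta<\frac12$ and choose $q$ with $\beta n\le2^q<2\beta n$. For $0\le l\le q$, let $A_l$ be the maximum of $\omega(j-2^l,j,j+2^l)$ over the positive multiples $j\le2n$ of $2^l$.

Each odd multiple $j$ of $2^l$ can be moved to one of $j\pm2^l$ so that $S_j$ changes by at most $A_l$. These moves preserve the weak order of indices. After making them for $l=0,\dots,q-1$, any triple in~\eqref{eq:mod} lies among three consecutive multiples of $2^q$. Hence~\eqref{eq:mod} is at most $2\sum_{l\le q}A_l$.

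Let $\eps<\frac12$ and $\lambda_l=\eps(2^{-l/8}+2^{-(q-l)/8})$, so that $\sum_l\lambda_l\ll\eps$. By~\eqref{eq:two},
\[
\sum_{l\le q}\mu_Y(A_l>\lambda_l)\ll\eps^{-4}n^{-1}\sum_{l\le q}2^{(q+l)/2}+\sum_{l\ge0}2^{-l}\,n\,\eta_n(\eps2^{-l/8})^2.
\]
The first term is $O(\eps^{-4}\beta)$. The second tends to zero by dominated convergence, since its summands are $O(\eps^{-2}2^{-3l/4})$.
\end{proof}

It follows that $(W_n^V,N_n)$ is tight. By Proposition~\ref{prop:J1} and~\eqref{eq:fatou}, a limit point almost surely has neither a jump nor an atom at a given time. So Proposition~\ref{prop:fdd} and~\eqref{eq:LK} identify it as the pair defining $\hL(\psi-\Gamma,\Lambda)$. Lemma~\ref{lem:induce} now proves the sufficiency part of Theorem~\ref{thm:main}.

\subsection{Necessity}\label{sec:nec}

\begin{prop}\label{prop:cpt}
Assume {\rm(Y1)} and {\rm(Y2)}, and suppose that $W_n$ is tight in $\tD$. Then every subsequence has a further subsequence along which {\rm(E)} and {\rm(S)} hold.
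\end{prop}

\begin{proof}
Let $\Xi_{n,m}$ be the concatenation of $\xi_n\circ\sigma^j$, $0\le j<m$. Put $m_n=[\kappa n/2]$ and $\Xi_n=\Xi_{n,m_n}$. With probability tending to one, the first $m_n$ excursions are completed before time $n$. Moreover, $\mu_Y$ is at most $\kappa^{-1}$ times the invariant measure on the tower. By Proposition~\ref{prop:tD}(c), the variables $\|\Xi_n\|$ and $O_\eps(\Xi_n)$ are therefore tight under $\mu_Y$.

The path $\Xi_n$ contains $k=[m_n/[\beta n]]$ consecutive blocks distributed as $\Xi_{n,[\beta n]}$. At most $O_\eps(\Xi_n)$ of them have norm greater than $\eps$. Taking expectations gives $\mu_Y(\|\Xi_{n,[\beta n]}\|>\eps)\le K/k+\mu_Y(O_\eps(\Xi_n)>K)$ for every $K$. Hence
\begin{equation}\label{eq:equi}
\lim_{\beta\to0}\limsup_{n\to\infty}\mu_Y(\|\Xi_{n,[\beta n]}\|>\eps)=0\quad\text{for all }\eps>0.
\end{equation}

\emph{Step 1: $nx_n$ is bounded for each $h=h_{s,\phi}$.}
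By (Y1), $n^{1/2}\|\xi_n\|$ is tight, so $x_n\to0$. Given $\eta>0$, split $Y$ according to whether $n^{1/2}\|\xi_n\|$ exceeds a large constant. The Cauchy--Schwarz inequality and~\eqref{eq:L2} give
\[
\E H_n\le C_{h,\eta}\,n^{-1/2}+\eta\,x_n^{1/2}.
\]
For complex $x$ with $m|x|\le\frac12$, we have $|(1+x)^m-1|\ge\frac12m|x|$. Combine this with~\eqref{eq:dec1}, choosing $\eta$ so small that the term in $\eta^2mx_n$ can be absorbed. We obtain
\[
mx_n\le4\Big|\E\prod_{j<m}z_n\circ\sigma^j-1\Big|+C_h\,\frac mn\qquad\text{whenever }mx_n\le\tfrac12.
\]
If $\|\Xi_{n,m}\|\le\eps$ and $\eps$ is small, then $\phi$ vanishes on each of the $m$ excursions, and the product is within $|s|\eps$ of $1$. By~\eqref{eq:equi}, there is thus a $\beta>0$ such that the right side is less than $\frac14$ for all large $n$ and all $m\le\beta n$. For these $m$, the numbers $mx_n$ avoid $[\frac14,\frac12]$. Since $x_n\to0$, it follows that $[\beta n]x_n<\frac14$ for large $n$.

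In particular, for all $\eps>0$ and $s\in\R^d$,
\begin{equation}\label{eq:bdd}
\sup_nn\,\mu_Y(\|\xi_n\|>\eps)<\infty,\qquad\sup_nn\,|\E e^{is\cdot V_n}-1|<\infty.
\end{equation}

\emph{Step 2: the measures in {\rm(E)} are relatively compact.}
Let $\eps\le1\le K$ and
\[
B_K=\{P:\|P\|>K\text{ or }O_\eps(P)>K\},\qquad h(P)=1\wedge4\eps^{-1}\td(P,B_K).
\]
If $h(P)<1$, then $\|P\|>K/2$ or $O_{\eps/2}(P)>K$, by~\eqref{eq:osc}. In either case $\|P\|>\eps/4$. So $nx_n$ is bounded by~\eqref{eq:bdd}, and $n^{1/2}H_n$ is uniformly integrable.

Let $Y_n$ be the union of the cylinders $\{y_0=a\}$ on which $z_n\not\equiv1$. Then $Y_n\subset\{\|\xi_n\|+G_n>\eps/4\}$, so $\mu_Y(Y_n)\to0$. The function $z_n$ is controlled by $H_n1_{Y_n}$, whose expectation is $o(n^{-1/2})$. By~\eqref{eq:dec1},
\begin{align*}
e^{-m_n\mu_Y(\xi_n\in B_K)}\ge(\E z_n)^{m_n}&=\E\prod_{j<m_n}z_n\circ\sigma^j+o(1)\\
&\ge\mu_Y\big(\|\Xi_n\|\le K/4,\ O_{\eps/2}(\Xi_n)\le K\big)+o(1).
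\end{align*}
Hence $\limsup_nn\,\mu_Y(\xi_n\in B_K)\to0$ as $K\to\infty$. Since $B_K$ decreases to the empty set, the same is true with $\sup_n$. Apply this with $\eps=1,\frac12,\frac13,\dots$ and use Proposition~\ref{prop:tD}(c). We find that the measures $n\,\mu_Y(\xi_n\in\cdot)$ have uniformly small mass outside a compact set. Together with~\eqref{eq:bdd} and Prokhorov's theorem, this gives relative compactness.

\emph{Step 3: the independent sums in {\rm(S)} are tight.}
Take real and imaginary parts in the second bound in~\eqref{eq:bdd}, with $s$ a coordinate vector. In view of the first bound, this gives~\eqref{eq:trunc}. By Step~2, $\sup_nn\,\mu_Y(|V_n|>K)\to0$ as $K\to\infty$. Truncation at $K$ and Chebyshev's inequality now show that the sums of $n$ independent copies of $V_n$ are tight.
\end{proof}

Suppose that $W_n$ converges weakly in $\DD$. By Proposition~\ref{prop:cpt}, each subsequence has a further subsequence satisfying (E) and (S) with some $(\psi,\Lambda)$. By sufficiency, the limit of $W_n$ is $\hL(\kappa(\psi-\Gamma),\kappa\Lambda)$. Since $\Gamma$ depends only on $w$, this determines $(\psi,\Lambda)$. So (E) and (S) hold along the whole sequence, and Theorem~\ref{thm:main} is proved.\qed

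\subsection{Proof of Theorem~\ref{thm:class}}\label{sec:class}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) were noted in Section~\ref{sec:DD}.

\paragraph{Case (B).}
Hypothesis (Y1) is clear. Hypothesis (Y2) holds with $G_n=(G/b_n)^p$ and with $\theta^p$ in place of $\theta$. So (a)$\Leftrightarrow$(d) by Theorem~\ref{thm:main}.

Suppose that $W_n\to_\mu\gamma$ in $\tD$. If $\gamma=0$ almost surely, then (a) is immediate, so assume otherwise. By Proposition~\ref{prop:cpt}, every subsequence has a further subsequence converging in $\DD$ to a decorated L\'evy process $\hL=\Phi(L,N)$. We must show that the law of $\gamma$ determines that of $\hL$. The exponent is determined because $L(1)$ is distributed as $\gamma(1)$.

Fix $k\ge1$. Up to a final constant segment, whose effect on $\td$ is at most the size of the last step,
\[
W_n[0,1/k]=(b_{[n/k]}/b_n)\,W_{[n/k]}.
\]
By Lemma~\ref{lem:piece}(a), the left side converges to $\hL[0,1/k]$ along our subsequence. Since $W_{[n/k]}\to_\mu\gamma$, the ratios $b_{[n/k]}/b_n$ are bounded along it. So $\hL[0,1/k]$ is distributed as $c_k\gamma$ for some $c_k\ge0$.

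The $k$ pieces $\hL[(j-1)/k,j/k]$ are i.i.d., and their concatenation is distributed as $\gamma$. Thus $\|\gamma\|$ is distributed as $c_k$ times the norm of a concatenation of $k$ independent copies of $\gamma$. This determines $c_k$. The joint law of the pieces is therefore determined for each $k$, and so is the law of $N$, by Lemma~\ref{lem:piece}(b). Hence (c)$\Rightarrow$(a).

\paragraph{Case (A).}
It suffices to show that each of (c) and (d) forces $n^{1/2}/b_n$ to have a finite limit, for then (B) holds. We may suppose that this ratio does not tend to zero. Then $b_n\ll n^{1/2}$ along some subsequence. Along it, the sums of $n$ independent copies of $n^{-1/2}V$ are tight. This is immediate under (d), and under (c) it follows from Proposition~\ref{prop:cpt} applied to $n^{-1/2}v$. So $n\E(1-\cos(n^{-1/2}s\cdot V))$ is bounded along a subsequence. Fatou's lemma gives $V\in L^2$, and then tightness gives $\E V=0$.

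Under (d), the claim now follows from the classical central limit theorem, since $V\ne0$.

Under (c), let $\Sigma(s)=\sum_{m\in\Z}\Cov(s\cdot V,s\cdot V\circ\sigma^m)$. The terms decay exponentially by Proposition~\ref{prop:fdd}. If $\Sigma$ vanished identically, the Birkhoff sums of $V$ would be bounded in $L^2$, and $V$ would be a coboundary. So $\Sigma\ne0$. If $n^{1/2}/b_n\to c<\infty$ along a subsequence, then Proposition~\ref{prop:cpt} and Theorem~\ref{thm:main} show that the limit of $W_n(1)$ is Gaussian with covariance form $c^2\kappa\Sigma$. There is at most one such $c$. If $n^{1/2}/b_n\to\infty$ along a subsequence, then $n^{-1/2}v_{[nt]}$ tends to zero in $\DD$ along it. This contradicts Theorem~\ref{thm:main}, because $\Sigma\neq0$. The claim follows.

\paragraph{The three types.}
If $\Lambda=0$, then $L$ has no jumps, which is type~(III). Otherwise $\xi$ is regularly varying, and its order satisfies $\alpha\le2$ because $n^{1/2}\ll b_n$. A L\'evy measure that is homogeneous of order $2$ must vanish. So for $\alpha=2$ the measure $\Lambda$ is carried by loops, which is type~(II).

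For $\alpha<2$, Karamata's theorem gives $\limsup_nn\E(\|\xi_n\|^21_{\{\|\xi_n\|\le\eps\}})\ll\eps^{2-\alpha}$. Hence (E) alone implies that
\begin{equation}\label{eq:karamata}
n\,\E\big(e^{is\cdot V_n}-1-is\cdot V_n1_{\{\|\xi_n\|\le1\}}\big)\to\int\big(e^{is\cdot P(1)}-1-is\cdot P(1)1_{\{\|P\|\le1\}}\big)\,d\Lambda.
\end{equation}
By homogeneity, the right side is an $\alpha$-stable exponent. This gives type~(I), and shows that (S) is equivalent to convergence of $n\E(V_n1_{\{\|\xi_n\|\le1\}})$. By (E) and Karamata's theorem, this sequence converges when $\alpha<1$. When $\alpha>1$, it differs from $nb_n^{-1}\E V$ by a convergent sequence, and $n/b_n\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:erg}}\label{sec:erg}

We use the standard fact that the jump measure $\sum_t\delta_{(t,\Delta u(t))}$ on $[0,1]\times(\R^d\setminus\{0\})$ is a $\cJ_1$-continuous function of $u$.

In case~(b), let $L$ be the limit of $W_n^V$. By the continuous mapping theorem, $W_n^V$ and $\sum_t\delta_{(t,P_{\Delta W_n^V(t)})}$ converge jointly to $L$ and $\sum_t\delta_{(t,P_{\Delta L(t)})}$. This is the pair defining $\hL(\psi,\Lambda)$. The approximation hypothesis allows us to replace the point process by $N_n$, and Lemma~\ref{lem:induce} applies.

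In cases~(a) and~(c), $(W_n^V,N_n)$ is tight. Let $(L,N)$ be a limit point. Away from zero, the image of $N_n$ under $(t,P)\mapsto(t,P(1))$ is the jump measure of $W_n^V$. The same relation therefore holds between $N$ and $L$. We claim that
\begin{equation}\label{eq:adm}
(L,N)\text{ is admissible}\quad\text{and}\quad\E N=\Leb\times\Lambda.
\end{equation}

If $\Lambda$ gives no mass to loops, then $N$ has no loops by~\eqref{eq:fatou}. Its atoms correspond bijectively to the jumps of $L$, which gives admissibility. By compatibility, the two sides of~\eqref{eq:fatou} give the same finite mass to each set $\{|P(1)|>\eps\}$. Hence they are equal.

If instead~\eqref{eq:AC} holds, then the probability that $N_n$ has two atoms of norm greater than $\eps$ within time $\beta$ of each other tends to zero as $n\to\infty$ and then $\beta\to0$. So the atoms of $N$ have distinct times. These lie in $(0,1)$ by~\eqref{eq:fatou}, and admissibility follows. Also, (E) and~\eqref{eq:AC} bound the second moment of the number of such atoms of $N_n$ in a sufficiently short time interval, and hence in $[0,1]$. Uniform integrability gives equality in~\eqref{eq:fatou}. This proves~\eqref{eq:adm}.

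In case~(a), $\Lambda$ is carried by the Borel set $\{P:P=P_{P(1)},\ P(1)\neq0\}$, and hence so is $N$. Thus $N=\sum_t\delta_{(t,P_{\Delta L(t)})}$, summed over the jump times of $L$, and we conclude as in~(b).

In case~(c), Lemma~\ref{lem:induce} gives $W_n\to_\mu\Phi(L^\kappa,N^\kappa)$ along a subsequence. By Theorem~\ref{thm:main}, this limit is a decorated L\'evy process $\hL(\psi',\Lambda')$. By Lemma~\ref{lem:piece}, $(L^\kappa,N^\kappa)$ is distributed as its defining pair. So $\psi'=\kappa\psi$, and $\Lambda'=\kappa\Lambda$ by~\eqref{eq:adm}. All limit points therefore coincide.\qed

\section{Examples}\label{sec:ex}

\subsection{Random profiles and decorated Brownian motion}

\begin{example}[Example~\ref{ex:flights} revisited]
Let $\alpha\in(1,2]$, and let the $y_i\in\Z^+$ be independent with $\mu_Y(y_0\ge m)=m^{-\alpha}$. Set $\tau=y_0$. Let $Q_y:[0,1]\to\R^d$ be uniformly Lipschitz nonzero curves with $Q_y(0)=0$, depending only on $(y_i)_{i\ne0}$. Let $g:Y\to\R^d$ be bounded, and suppose that $\|Q_y-Q_{y'}\|+|g(y)-g(y')|\ll\theta^k$ for $y\sim_ky'$. On the tower, define the bounded observable
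\[
v(y,\ell)=\tau\big\{Q_y\big(\tfrac{\ell+1}\tau\big)-Q_y\big(\tfrac\ell\tau\big)\big\}+g(y)1_{\{\ell=0\}},
\]
adding a constant to $g$ so that $\E V=0$.

Then $v$ is $1$-regular and $\td(\xi,\tau Q)=O(1)$. Since $\tau$ and $Q$ are independent, (E) holds with $b_n=n^{1/\alpha}$, and $\Lambda$ is the image of $\alpha r^{-\alpha-1}dr\times\mu_Y$ under $(r,y)\mapsto rQ_y$. For $\alpha<2$, Theorem~\ref{thm:class} gives a limit of type~(I), whose profiles are dilations of independent copies of $Q$. If $\alpha=2$ and every $Q_y$ is a loop, then $V=g$ satisfies (S), and the limit is of type~(II).
\end{example}

\begin{example}[Example~\ref{ex:cusp} revisited]
Let $T$ be the collision map of a planar dispersing billiard with one cusp of nonvanishing curvature, as in~\cite{BCD}. We use coordinates $(r,\vartheta)$, where $r$ is arc length and $\vartheta\in[0,\pi]$ is the angle with the boundary. Let $r_\pm$ be the two coordinates of the vertex. They are labelled so that the angle, measured by $\vartheta$ on the side of $r_+$ and by $\pi-\vartheta$ on the side of $r_-$, increases along a series of collisions in the cusp. For a H\"older observable $v:M\to\R^d$, set
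\[
P(t)=\frac{\int_0^{\pi t}\{v(r_+,\vartheta)+v(r_-,\pi-\vartheta)\}\sqrt{\sin\vartheta}\,d\vartheta}{2\int_0^\pi\sqrt{\sin\vartheta}\,d\vartheta}.
\]
Let $X$ be the usual inducing set, which omits the long series of collisions in the cusp. We quote the following facts from~\cite{CM,CZ,BCD}. Here $c>0$, and $\eta>0$ may depend on the H\"older exponent.
\begin{itemize}
\item[(1)] The map $f$ is modelled by a Young tower whose return time $\tau'$ has exponential tails, and $R$ is constant on its partition elements. This gives a tower for $T$ on which H\"older observables are $1$-regular. Correlations of $1_{\{R>t\}}$ under $f$ decay exponentially, uniformly in $t$.
\item[(2)] $\mu_X(R>t)\sim ct^{-2}$. For each $K$, we have $\mu_X(R>t,\,R\circ f^j>t)\ll t^{-2-\eta}$ for $1\le j\le K\log t$.
\item[(3)] $V=RP(1)+O(R^{1-\eta})$ for every H\"older $v$.
\end{itemize}

\begin{prop}
Suppose that $\int v\,d\mu=0$, $P(1)=0$ and $P\not\equiv0$. Then $n^{-1/2}v_{[nt]}$ converges weakly in $\DD$ to a (possibly degenerate) Brownian motion decorated by the loops $r_iP$ at times $t_i$. Here $\{(t_i,r_i)\}$ is an independent Poisson process with intensity $2c\mu(X)r^{-3}\,dt\,dr$. In particular, the weak invariance principle fails in all four Skorohod topologies.
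\end{prop}

\begin{proof}
We verify the hypotheses of Theorem~\ref{thm:erg}(c). By (2) and (3), $V\in L^q$ for some $q>2$. By H\"older's inequality and (1), $\sum_{j<\tau'}|V|\circ f^j\in L^2(\mu_Y)$. So Theorem~\ref{thm:main}, applied to the map $f$ and the observables $n^{-1/2}V$, has $\Lambda=0$. It shows that $W_n^V$ converges in $\cJ_1$ to a Brownian motion.

Applying (3) to all H\"older functions shows that the collisions of a long excursion equidistribute on the segments $\{r_\pm\}\times[0,\pi]$, with density proportional to $\sqrt{\sin\vartheta}$. They occur in order of increasing angle. Hence $\td(\xi/R,P)\to0$ uniformly as $R\to\infty$; compare~\cite[Proposition~8.1]{MV} for flat cusps. By (2), condition (E) holds with $\Lambda$ the image of $2cr^{-3}dr$ under $r\mapsto rP$. This measure is carried by loops, so it is compatible with a Brownian exponent.

Finally, $\|\xi\|\ll R$. Use (2) for $j\le K\log n$, with $K$ large, and decay of correlations for larger $j$. The expression under the limits in~\eqref{eq:AC} is then $O(n^{-\eta/2}\log n+\beta)+o(1)$. So Theorem~\ref{thm:erg}(c) applies.

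Convergence to a continuous process in a Skorohod topology would imply convergence to the same undecorated process in $\DD$. This proves the last statement.
\end{proof}
\end{example}

\subsection{Examples showing that the hypotheses are needed}

\begin{example}[Example~\ref{ex:dep} revisited]
Let $\alpha\in(0,1)$, and let $f$ be the shift on sequences $y_0,y_1,\ldots$ of independent variables with $\PP(y_0>t)=t^{-\alpha}$ for $t\ge1$. Let $T$ be the tower map of constant height $2$ over $f$. Put $\rho=y_0/y_J$, where $J=\min\{j\ge1:y_j>y_0\}$, and
\[
v(y,0)=\rho y_0,\qquad v(y,1)=(1-\rho)y_0,\qquad b_n=n^{1/\alpha}.
\]
Then $V=y_0$, so $W_n^V$ converges in $\cJ_1$ to a stable subordinator. Also $\xi=y_0Q_\rho$, where $Q_\rho$ is the step profile with values $0,\rho,1$. The variable $\rho^\alpha$ is uniform on $(0,1)$ and independent of $y_0$. Hence (E) holds with a compatible $\Lambda$ that gives no mass to loops.

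By~\eqref{eq:adm} and Lemma~\ref{lem:induce}, every limit point of $W_n$ has the form $\Phi(L^\kappa,N^\kappa)$ with $\kappa=\frac12$ and $\E N=\Leb\times\Lambda$. With probability $\frac12$, the second largest of the $y_j$, $j<n/2$, precedes the largest. Its parameter $\rho$ is then the ratio of the two. So, with probability at least $\frac12$, the same equality holds for the two largest atoms of $N^\kappa$. For a Poisson process with intensity $\kappa\Leb\times\Lambda$, it has probability zero.

Thus no limit point is a decorated L\'evy process, and the tower in Theorem~\ref{thm:erg}(c) cannot be replaced by ergodicity.
\end{example}

\begin{example}\label{ex:sharp}
For $b_n=n^{1/\alpha}$ with $\alpha<2$, hypothesis (B) asks for $p$-regularity with $p=\alpha/2$. No smaller exponent suffices for the conclusion of Theorem~\ref{thm:main}. Let the $y_i\in\Z^+$ be independent with $\mu_Y(y_0\ge m)=m^{-\alpha/2}$. Take $\tau=1$ and
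\[
v=y_0\wedge y_1-y_{-1}\wedge y_0.
\]
Since $|v|\le y_0$, the observable is $p$-regular for all $p<\alpha/2$. It is symmetric, and for each $K$,
\[
\{y_0\wedge y_1>t+K,\ y_{-1}\le K\}\subset\{v>t\}\subset\{y_0\wedge y_1>t\}.
\]
So $\mu_Y(v>t)\sim t^{-\alpha}$, and (E) and (S) hold with a nondegenerate stable exponent. But $v$ is a coboundary, so $W_n(1)\to_\mu0$.

The exclusion of coboundaries in (A) is also needed. For a nonzero observable $v=\chi\circ\sigma-\chi$, with $\chi$ a bounded function of $y_0$, and $b_n=n^{1/4}$, we have $W_n\to0$ uniformly although (S) fails.
\end{example}

\end{document}
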